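# Zeta functions and monodromy on singular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veys attached a motivic zeta function to a function on a singular variety. We study whether its poles give monodromy eigenvalues, for semi-weighted homogeneous isolated singularities on Gorenstein varieties of any dimension. We prove this when the initial form of the function lies in the square of the maximal ideal, with no further condition on the variety, and in four other situations. In particular it holds at the vertex of every Gorenstein cone whose coordinate ring is generated in degree one. The main step is a non-vanishing theorem for the periods of the volume form, obtained from the Cohen–Macaulay property of Hodge modules.

## Introduction

**0.1.** We work over $\mathbb C$. As in [V], *Gorenstein* means normal with Cartier canonical divisor. Let $X$ be Gorenstein of dimension $n\ge2$, let $f$ be a nonconstant regular function vanishing on $X_{\rm sing}$, and let $o\in\{f=0\}$. Write $\mathcal M_L$ for the Grothendieck ring of varieties with $L=[\mathbb A^1]$ inverted, and put $T=L^{-s}$. Veys [V, §6] showed that
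$$
\mathcal Z_o(f,s)=L^{-n}\sum_I[E_I^\circ\cap h^{-1}(o)]\prod_{i\in I}\frac{(L-1)L^{-\nu_i}T^{N_i}}{1-L^{-\nu_i}T^{N_i}}\in\mathcal M_L[[T]]
$$
does not depend on the log resolution $h$. Here $N_i$ is the order of $f$ along $E_i$, and $\nu_i$ is the log discrepancy of $E_i$.

**0.2.** For smooth $X$ the central problem about this series is the monodromy conjecture of Igusa and of Denef and Loeser [DL]. We say that *the monodromy conjecture holds for* $(X,f,o)$ if $\mathcal Z_o(f,s)$ lies in a ring
$$\mathcal M_L\big[T,(1-L^{-a}T^b)^{-1}\big]_{(a,b)\in S},$$
where each $\exp(2\pi i a/b)$ is a monodromy eigenvalue of $f$ at $o$ or at points arbitrarily near $o$.

**0.3.** We recall the closest earlier work.

(a) For smooth $X$ the conjecture is known for curves [L] and for semi-weighted homogeneous singularities [BBV]. Recent results treat poles of order at least $n-1$ [E], poles detected on the log canonical modification [BSZ], and a class of homogeneous polynomials in three variables [BV].

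(b) Singular surfaces were studied by Rodrigues [R], who found that the naive statement can fail on an arbitrary normal surface. Formulas in terms of orbifold resolutions are given in [LMVV].

**0.4.** Suppose that $X$, $f$ and a generator $\omega$ of the canonical module are weighted homogeneous, with $f$ of weight $N$ and $\omega$ of weight $\nu$. For an isolated singularity the candidate poles are $-1$ and $-\nu/N$. The second gives an eigenvalue as soon as $\omega/df$ is not exact on the Milnor fibre.

At a critical point on a smooth $X$ this holds because $1\ne0$ in the Jacobian algebra. On a singular $X$ it may fail, and $\exp(2\pi i\nu/N)$ need not be an eigenvalue anywhere (Example 5.1). One therefore has to produce either a period or a cancellation.

**0.5. Theorem.** *Let $(X,f,o)$ be semi-weighted homogeneous (see 1.2), with initial part $(C,f_0)$ and weights $\nu,N$. Let $\mathfrak m$ be the ideal of the vertex of $C$. Assume one of the following:*

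(a) *$f_0\in\mathfrak m^2$;*

(b) *$\nu\le2N$;*

(c) *$C$ is a complete intersection;*

(d) *$C$ has a projective crepant resolution;*

(e) *some vector field on $C$ annihilates $f_0$ and has divergence $1$.*

*Then either $-1$ is the only pole of $\mathcal Z_o(f,s)$, or the Milnor fibres at $o$ carry a horizontal family of cycles $\delta_t$ with*
$$\int_{\delta_t}\omega/df\sim c\,t^{\nu/N-1},\qquad c\ne0.$$
*In both cases the monodromy conjecture holds for $(X,f,o)$.*

**Corollary.** *The monodromy conjecture holds for a semi-weighted homogeneous $(X,f,o)$ if*

(i) *the coordinate ring of $C$ is generated in degree one, or*

(ii) *$N$ is not the degree of a minimal generator of that ring, or*

(iii) *$n\le3$.*

So on a given $C$ only finitely many degrees $N$ escape the theorem.

**0.6.** The main new case is (a). Its proof follows the method used for the twisted de Rham complex by Barannikov–Kontsevich and Sabbah [Sab], as does that of (d). The non-vanishing in (c) goes back to Greuel [G]. In (b) the range $\nu\le N$ is standard Hodge theory, while $N<\nu\le2N$ needs a further argument.

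These results fall short of the general conjecture. Even for weighted homogeneous singularities we do not decide the case where all of (a)–(e) fail and $N\nmid\nu$.

**0.7.** In §1 we bound the set of poles. Cases (b) and (c) are treated in §2, and cases (a) and (d) in §3. In §4 we prove the theorem and apply it to Bernstein–Sato polynomials on smooth varieties. Examples follow in §5.

## 1. Candidate poles

**1.1.** A *weighted homogeneous isolated singularity* $(C,f_0)$ consists of the following data.

- A Gorenstein variety $C=\operatorname{Spec}R$ of dimension $n\ge2$, where $R=\bigoplus_{j\ge0}R_j$ and $R_0=\mathbb C$, such that $C^*=C\setminus\{o\}$ is smooth.
- An element $f_0\in R_N$, $N>0$, without critical points on $C^*$.

We fix a homogeneous generator $\omega_0$ of the canonical module, of weight $\nu\in\mathbb Z$. Divergences are defined by $\mathcal L_v\omega_0=(\operatorname{div}v)\,\omega_0$. The Euler field $E$ satisfies $E(f_0)=Nf_0$ and $\operatorname{div}E=\nu$. We embed $C$ in $V=\mathbb A^m$ by homogeneous generators $x_i$ of weights $w_i>0$.

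**1.2. Definition.** Let $\mathbb G_m$ act on $V\times\mathbb A^1$ with weight $-1$ on the last coordinate $\tau$. Consider

- a stable closed subscheme $\mathcal X\supset\{0\}\times\mathbb A^1$, flat over $\mathbb A^1$, with $\mathcal X_0=C$;
- a function $\tilde f$ of weight $N$ extending $f_0$;
- a relative $n$-form $\tilde\omega$ of weight $\nu$ on the smooth locus of $\mathcal X/\mathbb A^1$, extending $\omega_0$.

The germ $(X,f,o)$ of $(\mathcal X_1,\tilde f)$ at the origin is called *semi-weighted homogeneous with initial part* $(C,f_0)$. We put $\omega=\tilde\omega|_X$.

Concretely, one adds terms of higher weight to $f_0$ and to the equations of $C$ without changing the initial ideal. If $C$ is Cohen–Macaulay, then $\tilde\omega$ exists automatically.

The locus where $(\tau,\tilde f)$ is a smooth map and $\tilde\omega\ne0$ is open, stable, and contains $C^*$. Rescaling a point of $X\setminus\{o\}$ near $o$ to the unit sphere of $V$ makes $\tau$ small. Hence this locus contains a punctured neighbourhood of $o$ in $X$.

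**1.3.** Put $\mathcal A=\mathcal M_L[T,(1-L^{-j}T^j)^{-1}]_{j\ge1}$. "The only pole is $-1$" will mean membership in $\mathcal A$.

Let $B$ be a smooth quasi-compact rigid space over $\mathbb C((t))$, with a volume form $\theta$ and a function $g$ such that $|g|\le1$. Using the integral of Loeser and Sebag [LS], set
$$I(B,\theta,g)=\sum_kT^k\int_{\operatorname{ord}g=k}|\theta|.$$
Each integral can be computed on any weak Néron model. We have $I(B,t^a\theta,t^bg)=L^{-a}T^bI(B,\theta,g)$.

**1.4. Lemma.** *Let $\mathcal B$ be a quasi-compact rigid space with functions $\tau,g$ bounded by $1$, such that $(\tau,g)$ is a smooth map. Let $\theta$ be a volume form relative to $\tau$, and denote the $n$-dimensional fibres of $\tau$ by $\mathcal B_c$. Then $I(\mathcal B_c)\in\mathcal A$ for every $c\in\mathbb C[[t]]$, and $I(\mathcal B_{t^j})=I(\mathcal B_0)$ for $j\gg0$.*

*Proof.* By [T], choose a regular formal model on which the special fibre and the closures of $\{\tau=0\}$ and $\{g=0\}$ form a strict normal crossings divisor. Its smooth locus over $\mathbb C[[t]]$ is a weak Néron model. On each connected component of this locus write
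$$\tau=t^ay_1,\qquad g=t^by_2,\qquad \theta\wedge d\tau=t^{e}\cdot(\text{generator}),$$
with $y_1,y_2$ not divisible by $t$. At any point, those $y_i$ that vanish are part of a system of étale coordinates.

Let $j$ exceed all the exponents $a$. Then the loci $\{y_1=t^{j-a}\}$ form a weak Néron model of $\mathcal B_{t^j}$, just as the loci $\{y_1=0\}$ do for $\mathcal B_0$. Put $P=\{t=y_1=0\}$ and $P'=P\cap\{y_2=0\}$. In both cases the component contributes
$$L^{a-e-n}T^b\Big([P\setminus P']+[P']\frac{(L-1)L^{-1}T}{1-L^{-1}T}\Big).$$
This proves the second assertion, and the first for $c=0$. For general $c$, replace $\tau$ by $\tau-c$. ∎

**1.5. Proposition.** *In the situation of 1.2,*
$$(1-L^{-\nu}T^N)\,\mathcal Z_o(f_0,s)\in\mathcal A\qquad\text{and}\qquad \mathcal Z_o(f,s)-\mathcal Z_o(f_0,s)\in\mathcal A .$$

*Proof.* By change of variables on a log resolution, the coefficient of $T^k$ in $\mathcal Z_o(f,s)$ is the integral of $|\omega|$ over the arcs through $o$ with $\operatorname{ord}f=k$.

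Put $w(x)=\min_i(\operatorname{ord}x_i)/w_i$. On arcs it takes values in $\frac1\ell\mathbb Z$, where $\ell=\operatorname{lcm}(w_i)$. Let $\mathcal B$ be the quasi-compact domain of $\mathcal X$ defined by $|\tau|\le1$ and $1/\ell\le w(x)\le1$. A point of $\mathcal B$ with $\tau\ne0$ rescales to a point of $X\setminus\{o\}$ specializing to $o$. So by 1.2, Lemma 1.4 applies to $(\mathcal B,\tilde\omega,\tilde f)$.

The element $t^j\in\mathbb G_m$ maps $\mathcal B_{t^j}$ isomorphically onto the part of $X$ where $j+1/\ell\le w\le j+1$. It pulls back $f$ to $t^{jN}\tilde f$ and $\omega$ to $t^{j\nu}\tilde\omega$. Applying this to $\mathcal X$ and to the constant family gives
$$\mathcal Z_o(f,s)=\sum_{j\ge0}(L^{-\nu}T^N)^jI(\mathcal B_{t^j}),\qquad \mathcal Z_o(f_0,s)=\sum_{j\ge0}(L^{-\nu}T^N)^jI(\mathcal B_0).$$
Both claims now follow from Lemma 1.4. ∎

**1.6. Proposition.** *We have $\mathcal Z_o(f_0,s)\in\mathcal A$ in each of the following cases:*

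(i) *$C$ has a crepant resolution, possibly $C$ itself, on which $f_0$ has no critical point;*

(ii) *condition (e) of Theorem 0.5 holds.*

*Proof.* (i) This resolution is a log resolution with all $(\nu_i,N_i)=(1,1)$.

(ii) Let $G$ be the linear algebraic group of graded automorphisms of $R$ fixing $f_0$. The degree zero part of the given vector field lies in $\operatorname{Lie}G$. Hence $G^\circ$ acts on $\omega_0$ by a nontrivial character, and some cocharacter of $G$ gives $\omega_0$ a weight $b>0$.

Add this cocharacter to $M$ times the given grading, with $M\gg0$. The result is a positive grading with weights $(M\nu+b,MN)$. By 1.5, the class of $\mathcal Z_o(f_0,s)$ in the $\mathcal A$-module $\mathcal M_L[[T]]/\mathcal A$ is killed by both
$$1-L^{-\nu}T^N\qquad\text{and}\qquad1-L^{-M\nu-b}T^{MN}.$$
It is therefore killed by $L^b-1$, and then by $1-L^{-bN}T^{bN}$. The latter is a unit of $\mathcal A$. ∎

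## 2. The relative de Rham complex

**2.1.** In §§2–3 we work on $C$ and write $f,\omega$ for $f_0,\omega_0$. Put
$$F=\{f=1\},\qquad D^*=C^*\cap\{f=0\},\qquad K^\bullet=\Omega^\bullet_{C^*/\mathbb A^1}.$$
The form $\omega_f=\omega/df$ generates $K^{n-1}$ and has weight $a=\nu-N$. We call $(C,f)$ *exact* if $\omega_f|_F$ is zero in $H^{n-1}(F,\mathbb C)$. A subscript $j$ denotes the part of weight $j$.

**2.2. Lemma.** *For $j>-N$ the restriction $\mathbb H^i(C^*,K^\bullet)_j\to H^i(F,\mathbb C)$ is injective. For $-N<j\le0$ the spectral sequence*
$$E_1^{p,q}=H^q(C^*,K^p)_j\Longrightarrow\mathbb H^{p+q}(C^*,K^\bullet)_j$$
*degenerates at $E_1$.*

*Proof.* Let $W=\{(x,z)\in C^*\times\mathbb A^1:f(x)=z^N\}$, with $z$ of weight $1$. It is smooth over the $z$-line. The quotient $\bar F=W/\mathbb G_m$ is a projective $V$-manifold, and the complement of the divisor $z=0$ in it is $F$.

The invariant part of $\Omega^\bullet_{W/\mathbb A^1}$ is the logarithmic de Rham complex of $\bar F$ along this divisor. By Steenbrink [St, §1], that complex computes $H^*(F,\mathbb C)$ and its Hodge spectral sequence degenerates at $E_1$.

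The direct image of $\Omega^\bullet_{W/\mathbb A^1}$ on $C^*$ is $\bigoplus_{i=0}^{N-1}z^iK^\bullet$. Taking invariants proves both assertions for $-N<j\le0$.

For $j>0$ we use the exact sequence
$$0\to K^\bullet\xrightarrow{\,f\,}K^\bullet\to\Omega^\bullet_{D^*}\to0.$$
By Cartan's formula for $E$, the de Rham cohomology of $D^*$ has weight $0$. So multiplication by $f$ is an isomorphism from $\mathbb H^i_{j-N}$ to $\mathbb H^i_j$. It commutes with restriction to $F$, and we conclude by induction. ∎

**2.3. Proposition.** *Assume that $\nu\le2N$ or that $C$ is a complete intersection. If $(C,f)$ is exact, then $C$ is smooth and $df(o)\ne0$.*

*Proof.* *The case $a\le0$.* Choose $k\ge0$ with $-N<a+kN\le0$. The nonzero element $f^k\omega_f$ of $E_1^{n-1,0}$ survives by Lemma 2.2. Thus $(C,f)$ is not exact.

*The case $0<a\le N$.* On $D^*$ we have $\omega_f=d\eta_0$, where $\eta_0=\frac1a\iota_E\omega_f$. Cover $C^*$ by stable affine open sets, and lift $\eta_0$ on them to sections $\eta_i$ of $K^{n-2}$ of weight $a$. Write
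$$\omega_f-d\eta_i=f\alpha_i,\qquad \eta_i-\eta_j=f\beta_{ij}.$$
Up to signs, $(\alpha,\beta)$ is a Čech–de Rham cocycle of weight $a-N\in(-N,0]$. Its restriction to $F$ is cohomologous to $\omega_f$.

If $(C,f)$ is exact, Lemma 2.2 gives $[\beta]=0$ in $H^1(C^*,K^{n-2})$. Hence $\eta_0$ lifts to a global section of $K^{n-2}$. This section is $\iota_v\omega_f$ for a vector field $v$ on $C^*$ with $v(f)=0$ and $v=E/a$ along $D^*$.

It follows that $\xi=(E-av)/f$ is regular on $C^*$. By normality it is a derivation of $R$, and $\xi(f)=N$. In characteristic zero, derivations preserve the ideal of the singular locus [Se]. So $o$ is a smooth point, and $df(o)\ne0$.

*The complete intersection case, with $a>0$.* Let $C$ be cut out in $V$ by a regular sequence $g_1,\dots,g_c$. On $C^*$ the differentials $dg_1,\dots,dg_c,df$ give an exact sequence of vector bundles
$$0\to\mathcal O^{c+1}\to\Omega^1_V|_{C^*}\to K^1\to0 .$$
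So $K^p$ has a resolution of length $p$ by free sheaves, beginning with $\Omega^p_V|_{C^*}$. Since $H^q(C^*,\mathcal O)=0$ for $0<q<n-1$, we obtain two facts:

- $H^k(C^*,K^{n-2-k})=0$ for $k\ge1$;
- every global section of $K^{n-2}$ is induced by a polynomial form on $V$.

Suppose that $(C,f)$ is exact. By Lemma 2.2 the class of $\omega_f$ in $\mathbb H^{n-1}(C^*,K^\bullet)_a$ is zero. By the first fact only $d_1$ can reach $E^{n-1,0}$. By the second, $\omega=df\wedge d\eta$ for a polynomial form $\eta$.

On $C$ each form $df\wedge dx_I$ is a unit times $\omega$ times a maximal minor of the Jacobian matrix of $(g_1,\dots,g_c,f)$. One of these minors must therefore be nonzero at $o$, which is the assertion. ∎

## 3. Non-vanishing by Hodge modules

**3.1.** Throughout this section $\nu>0$. Let $\pi:\tilde C\to C\subset V$ be a projective resolution that is an isomorphism over $C^*$. Summing over weighted shells shows that $\omega$ is square integrable near $o$. It therefore extends to $\tilde C$, and $\pi_*\omega_{\tilde C}=R\omega$.

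We identify quasi-coherent sheaves on $V$ with their global sections. Let $M$ be the right $\mathcal D_V$-module corresponding to the intersection complex of $C$. On $V\setminus\{0\}$ it is the direct image of $\omega_{C^*}$, and it has no nonzero section supported at $0$.

We use two results of M. Saito [Sai, 5.1.13 and 5.3.1].

**(S1)** For the Hodge filtration $F_\bullet$ on $M$, the module $\operatorname{Gr}M$ is Cohen–Macaulay of dimension $m$ over $\mathcal O(T^*V)=\mathbb C[x,\xi]$.

**(S2)** The filtered direct image $\pi_+\omega_{\tilde C}$ is strict. Its zeroth cohomology is the filtered direct sum of $M$ and a module supported at $0$.

The lowest filtration step of $\mathcal H^0\pi_+\omega_{\tilde C}$ is $\pi_*\omega_{\tilde C}$. This is torsion free on $C$, so it lies in $M$. After shifting indices we thus have $F_{-1}M=0$ and $F_0M=R\omega$.

Extend $f$ to a polynomial on $V$ and put $f_i=\partial f/\partial x_i$. Let $J\subset\mathbb C[x,\xi]$ be the ideal generated by the elements $\xi_i-f_i$.

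**3.2. Definition – Proposition.** *Let $M_u=\bigoplus_pF_pM\,u^p$, and define*
$$H=M_u\Big/\sum_{i=1}^mM_u\cdot(u\partial_i-f_i).$$

(i) *Multiplication by $u$ is injective on $H$, and $H/uH=\operatorname{Gr}M/J\operatorname{Gr}M$.*

(ii) *For every derivation $v$ of $R$ we have $(u\operatorname{div}v+v(f))\,\omega=0$ in $H$.*

*Proof.* (i) Over $V\setminus\{0\}$ the support of $\operatorname{Gr}M$ is the conormal bundle of $C^*$. The zero set of $J$ is the graph of $df$. It misses this conormal bundle, because $f$ has no critical point on $C^*$. So the two sets have at most the point $(0,df(0))$ in common.

By (S1), the Koszul complex of the $m$ elements $\xi_i-f_i$ on $\operatorname{Gr}M$ therefore has no homology in positive degrees.

The operators $u\partial_i-f_i$ commute. Taking Koszul homology of
$$0\to M_u\xrightarrow{\,u\,}M_u\to\operatorname{Gr}M\to0$$
gives the exact sequence
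$$0\to H\xrightarrow{\,u\,}H\to\operatorname{Gr}M/J\operatorname{Gr}M\to0 .$$

(ii) On $V\setminus\{0\}$ we have
$$\sum_i\big(v(x_i)\,\omega\big)\cdot\partial_i=-\mathcal L_v\omega=-(\operatorname{div}v)\,\omega.$$
The identity holds on all of $V$, since $M$ has no section supported at $0$. Each $v(x_i)\,\omega$ belongs to $F_0M$. Hence in $M_u$,
$$\sum_i\big(v(x_i)\,\omega\big)(u\partial_i-f_i)=-(u\operatorname{div}v+v(f))\,\omega.\qquad∎$$

**3.3. Proposition.** *If $(C,f)$ is exact, then $\omega\in J\operatorname{Gr}M$.*

*Proof.* Since $F$ is affine, $\omega_f|_F$ has an algebraic primitive. Equivalently, $F$ carries an algebraic vector field of divergence $1$ with respect to $\omega_f$. The form $\omega_f$ is an eigenvector for $\mu_N$, so by averaging we may take this field to be $\mu_N$-invariant.

It then extends to a $\mathbb G_m$-invariant vector field $v_0$ on $\{f\ne0\}=(\mathbb G_m\times F)/\mu_N$, with $v_0(f)=0$ and $\operatorname{div}v_0=1$. For large $k$ the field $f^kv_0$ is a derivation of $R$, of divergence $f^k$. By 3.2(ii),
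$$u\,f^k\omega=0\quad\text{in }H.$$
Applying 3.2(ii) to $f^jE$ gives
$$Nf^{j+1}\omega=-(\nu+jN)\,u\,f^j\omega\qquad(j\ge0).$$
All the numbers $\nu+jN$ are positive, so $u^{k+1}\omega=0$. By 3.2(i), $\omega$ vanishes in $H$, and therefore in $H/uH$. ∎

**3.4. Theorem.** *The pair $(C,f)$ is not exact if*

(i) *$f\in\mathfrak m^2$, or*

(ii) *$\pi$ is crepant and $f\circ\pi$ has a critical point.*

*Proof.* By 3.3 it suffices to show that $\omega\notin J\operatorname{Gr}M$.

(i) Choose the extension of $f$ inside $(x_1,\dots,x_m)^2$. Then $J\subset(x,\xi)$. The degree zero part of $\operatorname{Gr}M/(x,\xi)\operatorname{Gr}M$ is $R\omega/\mathfrak m\omega$, in which $\omega$ is nonzero.

(ii) The associated graded of $\pi_+\omega_{\tilde C}$ is the derived direct image of the complex
$$\mathcal K=\Big(\Omega^{n+\bullet}_{\tilde C}[\xi_1,\dots,\xi_m],\ \sum_i\xi_i\,dx_i\wedge\Big).$$
By (S2), $\operatorname{Gr}M$ is a direct summand of $\mathbb H^0(\tilde C,\mathcal K)$ containing the class of $\omega$.

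A critical point $p$ of $f\circ\pi$ lies over $o$, and $\sum_if_i(0)\,dx_i$ vanishes in $T_p^*\tilde C$. Evaluation at $p$ and at $\xi=df(0)$ is therefore a morphism of complexes
$$\mathcal K\to\omega_{\tilde C}\otimes\mathbb C(p).$$
The induced linear form on $\operatorname{Gr}M$ kills $J\operatorname{Gr}M$. It does not kill $\omega$, which has no zeros on a crepant resolution. ∎

## 4. Monodromy and Bernstein–Sato roots

**4.1. Lemma.** *Let $(X,f,o)$ be semi-weighted homogeneous, and suppose that $(C,f_0)$ is not exact. Then there are cycles $\delta_t$ as in Theorem 0.5, and $\exp(2\pi i\nu/N)$ is a monodromy eigenvalue at $o$.*

*Proof.* Take a cycle $\gamma$ on $F$ over which $\omega_0/df_0$ has nonzero integral. The map $(\tau,\tilde f)$ is a submersion along its compact support. So for small $\tau$ it deforms to cycles $\gamma_\tau\subset\mathcal X_\tau\cap\{\tilde f=1\}$. The function $c(\tau)=\int_{\gamma_\tau}\tilde\omega/d\tilde f$ is holomorphic, and $c(0)\ne0$.

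The rescaled cycle $\delta(\tau)=\tau\cdot\gamma_\tau$ lies in $X\cap\{f=\tau^N\}$ and shrinks to $o$ as $\tau\to0$. Its period is $\tau^{\nu-N}c(\tau)$. We take $\delta_t=\delta(t^{1/N})$.

The monodromy sends $\delta(\tau)$ to $\delta(\zeta\tau)$, where $\zeta=e^{2\pi i/N}$. Hence it multiplies the class
$$\sum_{k=0}^{N-1}\zeta^{-k\nu}\,\delta(\zeta^k\tau)$$
by $\zeta^\nu$. This class is nonzero, since its period is asymptotic to $Nc(0)\tau^{\nu-N}$. ∎

**4.2.** *Proof of Theorem 0.5.* If $(C,f_0)$ is not exact, we conclude by 1.5 and 4.1. The pole $-1$ corresponds to the eigenvalue $1$, which always occurs.

Suppose that $(C,f_0)$ is exact. Then $\nu>0$, by the first case in the proof of 2.3, so §3 applies.

- Case (a) is impossible by 3.4(i).
- In cases (b) and (c), $C$ is smooth and $f_0$ has no critical point, by 2.3.
- In case (d), $f_0$ has no critical point on the crepant resolution, by 3.4(ii).

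So in each of the cases (b)–(e), Proposition 1.6 gives $\mathcal Z_o(f_0,s)\in\mathcal A$. By 1.5 we also have $\mathcal Z_o(f,s)\in\mathcal A$. ∎

**4.3.** *Proof of the Corollary.* In (ii) we have $f_0\in\mathfrak m^2$. The same holds in (i) unless $N=1$, and then both candidate poles are integers.

For (iii) we may assume $\nu>2N$. Then $C$ is canonical by 3.1, and hence Cohen–Macaulay. If $n=2$, then $C$ is smooth or Du Val. If $n=3$, then $\{f_0=0\}$ is a normal Gorenstein surface whose volume form has positive weight. This surface is smooth or Du Val, so $C$ has embedding dimension at most $4$. In both cases $C$ is a hypersurface, and (c) applies. ∎

**4.4.** Singular germs appear on partial resolutions of functions on smooth varieties, so the theorem also bears on the classical conjecture.

Let $g$ be a function on a smooth variety $S$ with local volume form $dz$. Let $\rho:X\to S$ be proper and birational, and an isomorphism over $\{g\ne0\}$. Suppose that near a point $o\in X$,
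$$g\circ\rho=\varepsilon f^k,\qquad\rho^*dz=\varepsilon'f^{\,l-1}\omega,$$
where $\varepsilon,\varepsilon'$ are units and $(X,f,o)$ satisfies the hypotheses of Theorem 0.5. The arcs through $o$ contribute $\mathcal Z_o(f,ks+l-1)$ to the motivic zeta function of $g$.

**Corollary.** *Either $-l/k$ is the only pole of this contribution, or its other candidate pole*
$$-\alpha=-\frac{\nu+(l-1)N}{kN}$$
*is a root of the Bernstein–Sato polynomial $b_g(s)$ at $\rho(o)$.*

*Proof.* By 4.2 we may assume that $(C,f_0)$ is not exact. We may also assume $\varepsilon(o)=1$.

Repeat the construction in 4.1 with the level set $\tau^{-kN}g(\rho(\tau\cdot x))=1$. This gives cycles $\delta_t\subset\{g=t\}$ for $0<t\le t_0$, and a constant $c'\ne0$, such that
$$\int_{\delta_t}\varphi\,dz/dg=t^{\alpha-1}\big(c'\varphi(\rho(o))+O(t^{1/kN})\big)$$
for every holomorphic germ $\varphi$.

The rest is Malgrange's argument [M]. Let $I_\varphi(s)$ be the integral of $\varphi g^sdz$ over the chain $\bigcup_t\delta_t$. It is holomorphic for $\operatorname{Re}s>-\alpha$, and $I_1$ continues across this line with a pole at $-\alpha$.

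The functional equation $b_g(s)g^s=P(s)g^{s+1}$ and Stokes' theorem give, for $\operatorname{Re}s\gg0$,
$$b_g(s)I_1(s)=\sum_js^jI_{\varphi_j}(s+1)+(\text{an entire function}),$$
where the last term comes from $\delta_{t_0}$. The right side is holomorphic at $-\alpha$. Hence $b_g(-\alpha)=0$. ∎

## 5. Examples

Let $C$ be the cone over the Grassmannian $G$ of planes in $\mathbb C^5$, with Plücker coordinates $x_{ij}$. It has dimension $7$ and is not a complete intersection. Being factorial, terminal and singular, it has no crepant resolution.

If $x_{ij}$ has weight $a_i+a_j$, then $\nu=2\sum a_i$. We give weight $3$ to $x_{ij}$ for $i,j\le4$, and weight $2$ to $x_{i5}$. Then $\nu=13$.

**5.1.** Take $f=x_{12}+x_{34}$, so that $N=3$. The Milnor fibre $F$ is a vector bundle of rank $2$ over a smooth affine quadric of dimension $4$. Thus $H^6(F)=0$, and $(C,f)$ is exact although $C$ is singular. Since $f$ is linear for the standard grading, its monodromy is trivial. In particular $\exp(2\pi i\cdot13/3)$ is nowhere an eigenvalue.

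Here (a)–(d) fail. Condition (e) holds, by rescaling the coordinates $x_{i5}$, and the predicted cancellation can be checked directly. We have
$$[G]=(1+L^2)(1+L+\dots+L^4),\qquad[F]=L^4(1+L^2).$$
Blowing up the vertex gives
$$
\mathcal Z_o(f,s)=L^{-7}\frac{(L-1)L^{-5}T}{1-L^{-5}T}\Big([F]+([G]-[F])\frac{(L-1)L^{-1}T}{1-L^{-1}T}\Big)=\frac{L^{-8}(L-1)(1+L^2)\,T}{1-L^{-1}T}.
$$

**5.2.** Now let $f_0$ be a general quadric in the coordinates of weight $3$ plus a general cubic in those of weight $2$. It has an isolated singularity by Bertini's theorem. Here $N=6$, so $\nu>2N$, and (b), (c) and (d) all fail.

Condition (a) holds. Thus for every $f$ with initial form $f_0$, the poles of $\mathcal Z_o(f,s)$ lie in $\{-1,-13/6\}$, and $\exp(2\pi i/6)$ is a monodromy eigenvalue at the vertex.
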